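# Hypersurfaces of CM-type

Claude

*Autonomous unpublished manuscript*

## Introduction

Ekedahl showed in [Ek] that the cohomology of a variety of CM-type can be read off from its type. This leaves the question of which types occur. We answer it asymptotically for smooth hypersurfaces of dimension $n$ and large degree $d$ with good reduction at an unramified prime $p>n+1$, $p\nmid d$: **all of them have, statistically, the type of the Fermat hypersurface**. More precisely, the Hodge types met in $r+1$ consecutive steps of a Frobenius orbit are distributed like the carries in the addition of $n+1$ numbers in base $p$, with an error $O((p^r/d)^{1/(n+1)})$ (Theorem 2.6). The range $p^r=o(d)$ is optimal, and nothing is assumed about automorphisms or about the CM-algebra.

It follows that, for fixed $p$, the reduction is asymptotically supersingular, the dimension of the CM-algebra is at least a power of $d$, and the equation modulo $p$ essentially has only $n+2$ terms over the $p$-th powers. We also obtain a lower bound for the discriminant of the Néron-Severi group of a supersingular reduction. The point of the proof is that the idempotents given by the type are, modulo $p$, differential operators on the Jacobian ring.

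## 1. Preliminaries.

Throughout, $k$ is an algebraically closed field of characteristic $p$, $W$ is its ring of Witt vectors and $K=W[1/p]$. We fix $n\ge1$, put $m:=n+2$, and let $X\subset\mathbf P^{n+1}_W$ be a hypersurface, smooth over $W$, defined by a form $F\in W[x_1,\dots,x_m]$ of degree $d>m$. We always assume
$$p\ge m,\qquad p\nmid d .$$
The positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend only on $n$.

Let $H:=H^n_{DR}(X_K/K)$, let $\varphi$ be its crystalline Frobenius and put $\psi:=p^n\varphi^{-1}$. We number the Hodge filtration increasingly, $P_j:=\mathrm{Fil}^{n+1-j}$, and call $j\in\{1,\dots,m-1\}$ the *level*. For a lattice $\Lambda$ in $H$, or in its primitive part, put $P_j\Lambda:=\Lambda\cap P_j$ and $\Lambda^\sharp:=\sum_j p^{j-1}P_j\Lambda$. The lattice is *strongly divisible* if $\psi\Lambda=\Lambda^\sharp$.

Let $S:=k[x_1,\dots,x_m]$, $F_a:=\partial_aF$, $J:=(F_1,\dots,F_m)\subset S$ and $R:=S/J$. The $F_a$ form a regular sequence, $F\in J$, and $R$ is Gorenstein with socle in degree $m(d-2)$. Put $D_j:=jd-m$.

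For $A\in W[x]$ let $A^\varphi$ be obtained by applying Frobenius to the coefficients and replacing $x_a$ by $x_a^p$. Define $G$ by $F^\varphi=F^p+pG$. Let $\kappa$ be the Cartier operator. It acts on coefficients by the inverse of Frobenius, takes $x^{pb}(x_1\cdots x_m)^{p-1}$ to $x^b$, and kills all other monomials. Thus $\kappa(h^\varphi A)=h\,\kappa(A)$, and $\kappa\,\partial_a=0$ on $S$. Put $e(T):=\sum_{i<p}T^i/i!$ and
$$\Psi(A):=\kappa\big(A\,e(F)\,e(G)\big)\quad(A\in S),\qquad \mathcal H:=S\Big/\sum_a(\partial_a+F_a)S .$$
Then $\mathcal H$ is a module over the $p$-th powers, it is filtered by degree, and $\Psi(h^pA)=h\Psi(A)$. The next lemma is an explicit case of a theorem of Ogus and Vologodsky on twisted de Rham complexes ([O-V]).

**Lemma 1.1.** *$\Psi$ induces a bijection $\mathcal H\to R$, and $\operatorname{gr}\mathcal H=R$.*

*Proof.* Let $J^{[p]}:=(F_1^p,\dots,F_m^p)$. It contains $F^p$ and all forms of degree $>m(p(d-1)-1)$. Modulo $p$ we have $e'(T)=e(T)+T^{p-1}$ and $\partial_aG=x_a^{p-1}F_a^p-F^{p-1}F_a$. Hence
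$$(\partial_a-F_a)\big(e(F)e(G)\big)\equiv-F_aF^{p-1}G^{p-1}\pmod{J^{[p]}}.$$
The right hand side has degree $p^2d-1$, so it lies in $J^{[p]}$. As $\kappa\partial_a=0$ and $\kappa(J^{[p]})\subseteq J$, it follows that $\Psi$ maps $(\partial_a+F_a)S$ into $J$.

The image of $\mathcal H\to R$ is an ideal. It contains $\Psi((x_1\cdots x_m)^{p-1})$, which has constant term $1$, so the map is surjective. On the other hand $\operatorname{gr}\mathcal H$ is a quotient of $R$. Comparing dimensions gives both statements. ∎

Let $\overline H\subset\mathcal H$ be the image of $\bigoplus_{j\geq 1} S_{D_j}$ and $P_j\overline H$ the image of $\bigoplus_{i\le j}S_{D_i}$. Then $\operatorname{gr}\overline H=\bigoplus_{j=1}^{m-1}R_{D_j}$.

**Lemma 1.2.** *The primitive part of $H$ has a strongly divisible lattice $\Lambda$ with $\Lambda/p\Lambda=\overline H$ as filtered spaces. Identify $\Lambda^\sharp/p\Lambda^\sharp$ with $\operatorname{gr}\overline H$ by sending $-(-p)^{j-1}z$, for $z\in P_j\Lambda$, to the class of $z$ in $R_{D_j}$. Then $\psi\colon\Lambda\to\Lambda^\sharp$ reduces to $\Psi$.*

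*Proof.* Let $U$ be the complement of $X$ and $\Omega:=\sum(-1)^ax_a\,dx_1\cdots\widehat{dx_a}\cdots dx_m$. The residue identifies $H^{n+1}_{DR}(U_K)$ with the primitive part of $H$. For $A\in W[x]$ of degree $D_j$ put
$$[A]:=(-1)^j(j-1)!\,\operatorname{Res}(A\Omega/F^j).$$
By [Gr] we have $[\partial_aA']+[F_aA']=0$, the classes with pole order $\le j$ span $P_j$, and $P_j/P_{j-1}$ is the part of degree $D_j$ of the Jacobian ring over $K$. Let $\Lambda$ be spanned by all the $[A]$. The Jacobian ring over $W$ is $W$-free, so liftings of bases of the $R_{D_j}$ give a basis of $\Lambda$ adapted to the filtration. Hence $\Lambda/p\Lambda=\overline H$.

The space $H^{n+1}_{DR}(U_K)$ is also the Monsky-Washnitzer cohomology of $U_k$, on which $A\mapsto A^\varphi$ induces $p\varphi$ (cf. [A-K-R: §§2, 3]). This lifting of Frobenius has degree $p^{n+1}$, so its trace ([vdP]) induces $\psi$. The trace takes $A\Omega/(F^\varphi)^l$ to $\kappa(A)\Omega/F^l$. Following Dwork we expand $F^{-i}=F^{p-i}(F^\varphi-pG)^{-1}$ and get, for $\deg A=D_i$ with $i\le m-1$,
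$$\psi[A]=-\sum_{l\ge0}(-p)^l\,\frac{(-1)^i(i-1)!}{l!}\,\big[\kappa(AF^{p-i}G^l)\big].$$
A term with $l\le n$ lies in $p^lP_{l+1}\Lambda$. Since $p\ge n+2$, a term with $l>n$ lies in $p^{n+1}\Lambda\subseteq p\Lambda^\sharp$. Thus $\psi\Lambda\subseteq\Lambda^\sharp$.

Now $(-1)^i(i-1)!\equiv1/(p-i)!\pmod p$, and for reasons of degree only the term of $e(F)$ with exponent $p-i$ contributes to $\Psi(A)$. So $\psi$ reduces to $\Psi$. As $\Psi$ is injective, $\psi\Lambda=\Lambda^\sharp$. ∎

We next describe the distribution that will appear. Let
$$B(t):=\frac1{(m-1)!}\sum_{a=0}^m(-1)^a\binom ma(t-a)_+^{m-1}$$
be the cardinal B-spline, that is, the density of a sum of $m$ independent variables uniform on $[0,1]$. It satisfies $B(m-t)=B(t)$. On $0\le s\le1$ the functions $B(j+s)$, $0\le j\le m-1$, have sum $1$ and form a basis of the polynomials of degree $<m$ (cf. [dB]). The first of them is $s^{m-1}/(m-1)!$.

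Let $\Pi(i,j)$ be $p^{1-m}$ times the coefficient of $z^{pi-j}$ in $(1+z+\dots+z^{p-1})^m$. Splitting off the first digit of each uniform variable gives
$$B(i+s/p)=\sum_{j=0}^{m-1}\Pi(i,j)\,B(j+s),\qquad 0\le s\le 1.\tag{1.3}$$
For levels $i$ and $j$ this is Holte's matrix ([Ho], cf. also [D-F]): if a carry $j-1$ is added to $m-1$ random digits in base $p$, the new carry is $i-1$ with probability $\Pi(i,j)$. For a word $w=(j_0,\dots,j_r)$ in the levels we put
$$\mu(w):=\Pi(j_0,j_1)\cdots\Pi(j_{r-1},j_r)\,B(j_r).\tag{1.4}$$
By (1.3) with $s=0$, this is the law of a stationary Markov chain read from right to left.

## 2. The type of a hypersurface.

Recall from [Ek: 2.1] that $X_{\overline K}$ is of *CM-type* in degree $n$ if there is a set of correspondences for which distinct Hodge pieces of $H^n$ have no composition factor in common. We only use the following consequence.

**Definition 2.1.** A *CM-decomposition* of $H$ is a decomposition $H=\bigoplus_{\epsilon\in I}H_\epsilon$ into non-zero subspaces, together with a permutation $\sigma$ of $I$ and a level $j(\epsilon)$ for each $\epsilon$, such that
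$$\varphi H_\epsilon=H_{\sigma\epsilon}\qquad\text{and}\qquad P_j=\bigoplus_{j(\epsilon)\le j}H_\epsilon .$$

**Lemma 2.2.** *If $X_{\overline K}$ is of CM-type in degree $n$, then $H$ has a CM-decomposition. One may take for $I$ the set of $\operatorname{Gal}(\overline K/K)$-orbits of irreducible constituents of $H\otimes\overline K$.*

*Proof.* As $X$ has good reduction and $k$ is algebraically closed, $\operatorname{Gal}(\overline K/K)$ acts trivially on the $\ell$-adic cohomology of $X_{\overline K}\times X_{\overline K}$ for $\ell\neq p$. By averaging we may therefore assume that the correspondences are defined over $K$. They generate a finite dimensional $\mathbf Q$-algebra of endomorphisms of $H$ which commute with $\varphi$ and preserve the filtration.

Let $Z$ be the centre of a semi-simple complement to the radical of this algebra. The characters of $Z$ correspond to the irreducible constituents, so each of them occurs in just one Hodge piece, and characters conjugate over $K$ occur in the same one. We let the $H_\epsilon$ be the images of the primitive idempotents of $Z\otimes K$. ∎

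In the notation of [Ek] the level is $n+1-\tau$. From now on we fix a CM-decomposition. For a word $w=(j_0,\dots,j_r)$ put
$$H_w:=\bigoplus\{\,H_{\sigma^r\epsilon}\ :\ j(\sigma^a\epsilon)=j_a\text{ for }0\le a\le r\,\}.$$
Thus $\dim H_w$ counts, with multiplicities, the occurrences of $w$ along the orbits of $\sigma$. We have $\varphi H_w=\bigoplus_jH_{wj}$.

No separability condition at $p$ is needed, because of the following lemma (cf. [Wi] for a more general splitting).

**Lemma 2.3.** *For every $r$, each strongly divisible lattice $\Lambda$ in $H$ or in its primitive part is the direct sum of the $\Lambda_w:=\Lambda\cap H_w$.*

*Proof.* Suppose first that $\Lambda$ is a lattice in $H$. Let $e_i$ be the projection onto the sum of the $H_\epsilon$ of level $i$. For $t\in\mathbf Z$ let $a_t\ge0$ be minimal such that $p^{a_t}\varphi^te_i\varphi^{-t}$ preserves $\Lambda$ for all $i$. These operators preserve the filtration, hence also $\Lambda^\sharp=\psi\Lambda$. This gives $a_{t+1}\le a_t$.

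Suppose $a:=a_0>0$, and let $z\in P_j\Lambda$. For $i<j$ we have
$$p^{a-1}e_i(p^{j-1}z)\in p^{j-2}P_i\Lambda\subseteq\Lambda^\sharp .$$
Furthermore $e_iz=0$ for $i>j$, and $e_jz=z-\sum_{i<j}e_iz$. So all the $p^{a-1}e_i$ preserve $\Lambda^\sharp$, and $a_1<a_0$. This is impossible, since the sequence $(a_t)$ is periodic. Hence all $a_t$ vanish, which is the assertion.

If $n$ is even and $\Lambda$ is a lattice in the primitive part, let $\eta\in H$ be the class of a linear section. Apply the above to $\Lambda\oplus p^NW\eta$ and intersect over all $N$. ∎

We apply this to the lattice of (1.2). Strong divisibility gives
$$\psi\Big(\bigoplus_j\Lambda_{wj}\Big)=p^{j_r-1}\Lambda_w.\tag{$*$}$$
The space $\overline H_w:=\Lambda_w/p\Lambda_w$ lies in $P_{j_r}\overline H$ and maps isomorphically to a subspace $N_w\subseteq R_{D_{j_r}}$. For fixed $r$ the space $\operatorname{gr}\overline H$ is the direct sum of the $N_w$, and we let $\pi_w$ be the projections. Let $\tilde\pi_w$ be the projection of $\overline H$ onto $\bigoplus_j\overline H_{wj}$. It preserves the filtration and induces $\pi_{wj}$ on $R_{D_j}$. By $(*)$ and (1.2),
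$$\Psi\tilde\pi_w=\pi_w\Psi .$$

For a power $q$ of $p$ let $T_q:=k[x_1^q,\dots,x_m^q]$, graded so that $x_a^q$ has degree $1$. Define graded $T_q$-modules
$$V_1(q):=\bigoplus_{u\in\mathbf Z}S_{D_1+uq},\qquad V_j(q):=\bigoplus_{u\in\mathbf Z}R_{D_j+uq}\quad(2\le j\le m-1).$$
In all cases $V_j(q)_0=R_{D_j}$. If $mq\le D_1$, this space generates $V_j(q)_{\ge0}$.

**Proposition 2.4.** *Let $w=(j_0,\dots,j_r)$ and suppose that $q:=p^r\le d/C$. Then $\pi_w$ extends to a graded $T_q$-linear idempotent of $V_{j_r}(q)_{\ge0}$.*

*Proof.* What has to be shown is that $\pi_w$ respects the relations between the generators of degree $0$. This is clear for $r=0$. We assume it for $r$ and prove it for the words $wj$, supposing $pq\le d/C$. Below, $h$ runs through the monomials of $T_q$ of some fixed degree $u$.

Suppose that $A_h\in S_{D_j}$ and $\sum h^pA_h=0$ in $S$. Then $\sum h\,\Psi(A_h)=0$ in $S$. This holds for each homogeneous component, so it holds in $\bigoplus_iV_i(q)$. By induction $\sum h\,\pi_w\Psi(A_h)=0$ in that module, and therefore in $R$. The left hand side equals $\Psi(\sum h^p\tilde\pi_wA_h)$, so (1.1) gives $\sum h^p\tilde\pi_wA_h=0$ in $\mathcal H$. Passing to $\operatorname{gr}\mathcal H=R$ we have proved
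$$\sum h^pA_h=0\ \text{ in }S\quad\Longrightarrow\quad\sum h^p\,\pi_{wj}A_h=0\ \text{ in }R.\tag{$**$}$$

Let $j\ge2$ and consider a relation in $R$, say $\sum h^pA_h=\sum_aF_aA'_a$. As $\deg A'_a=D_{j-1}+1+upq$, we may write $A'_a=\sum h^pA'_{a,h}$. Replacing $A_h$ by $A_h-\sum_aF_aA'_{a,h}$ does not change its class in $R$ and turns the relation into one in $S$. Hence $(**)$ finishes this case.

Let $j=1$, and put $y_a:=x_a^{pq}$ and $\pi:=\pi_{w1}$. Since $S$ is free over $T_{pq}$, the relations are generated by the identities $y_a\cdot(y_bA)=y_b\cdot(y_aA)$ with $\deg A=D_1-pq$. By $(**)$,
$$c_{ab}:=y_a\pi(y_bA)-y_b\pi(y_aA)=\sum_lc^l_{ab}F_l,\qquad \deg c^l_{ab}=pq-m+1 .$$
For distinct $a,b,g$ we have $y_gc_{ab}+y_ac_{bg}+y_bc_{ga}=0$. The $F_l$ have no syzygy with coefficients of degree $<d-1$, so the same identity holds for the $c^l_{ab}$ with $l$ fixed. As $m\geq3$ and the $y$'s form a regular sequence, it follows that $c^l_{ab}\in(y_a,y_b)$. Its degree is less than $pq$, so it is zero. ∎

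A direct summand has very little freedom in its Hilbert function. The argument is an approximate form of the one used by Herzog and Kühl for pure resolutions ([H-K]).

**Lemma 2.5.** *Let $q\le d/C$ and let $M$ be a graded direct summand of $V_j(q)_{\ge0}$. Define $x$ by $\dim M_0=x\,B(j)\,d^{m-1}$. If $s:=uq/d\in[0,\frac12]$, then*
$$\dim M_u=x\,d^{m-1}\big(B(j+s)+O(q/d+s^{m-1})\big).$$

*Proof.* In this proof degrees are those of $S$, and $y_a:=x_a^q$. Consider a free $T_q$-module on one generator of degree $ad+O(q)$, where $0\le a\le m$. In a degree $td\le(m+2)d$ of the right class modulo $q$, it has dimension
$$(d/q)^{m-1}\Big(\frac{(t-a)_+^{m-1}}{(m-1)!}+O(q/d)\Big).\tag{$\dagger$}$$

The Koszul complex on the $F_a$ resolves $R$ by free $T_q$-modules. Hence $\operatorname{Tor}^{T_q}_a(R,k)$ is concentrated in degrees $ad+O(q)$. Suppose $D\le(m-2)d$. The vanishing of $\operatorname{Tor}_m$ and $\operatorname{Tor}_{m-1}$ in degree $D+mq$, computed by the Koszul complex on the $y_a$, says that $z\mapsto(y_az)_a$ is an isomorphism
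$$R_D\xrightarrow{\ \sim\ }\{(z_a)\in R_{D+q}^{\,m}:\ y_az_b=y_bz_a\text{ for all }a,b\}.$$
The same is true for $S$. So if $j\le m-2$, the idempotent defining $M$ extends uniquely, one degree at a time, to all of $V_j(q)$. In that case we may take $M$ to be a summand of $V_j(q)$.

If $j=1$, then $M$ is free on generators of degree $O(q)$. The result follows from $(\dagger)$, as $(m-1)!\,B(1+s)=(1+s)^{m-1}-ms^{m-1}$.

If $2\le j\le m-2$, the $a$-th term of the minimal resolution of $M$ has its generators in degrees $ad+O(q)$. Let $\beta_a$ be their number and put $\beta:=\sum_a\beta_a$. Since $M$ vanishes in degrees $\ge md$, $(\dagger)$ shows that the polynomial $\sum_{a=0}^m(-1)^a\beta_a(t-a)^{m-1}$ is $O(\beta q/d)$ on a progression of step $q/d$ running through $[m+1,m+2]$. Hence its coefficients are $O(\beta q/d)$. Up to a scalar, the only linear relation between the $m+1$ polynomials $(t-a)^{m-1}$ is the one with coefficients $(-1)^a\binom ma$. Therefore $\beta_a=\beta_0\binom ma+O(\beta q/d)$, and in particular $\beta=O(\beta_0)$. Using $(\dagger)$ once more, the dimension of $M$ in degree $td$ is $\beta_0(d/q)^{m-1}(B(t)+O(q/d))$, as required.

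If $j=m-1$, duality in $R$ identifies the dual of $V_j(q)_u$ with $S_{D_1-uq}$ for $u\geq0$. The transposed idempotent acts on the quotient $V_1(q)/V_1(q)_{>0}$. This quotient contains the degrees of the generators of the free module $V_1(q)$, so the idempotent comes from one of $V_1(q)$. The result follows from $(\dagger)$, as $(m-1)!\,B(m-1+s)=(1-s)^{m-1}$. ∎

We can now prove the main result.

**Theorem 2.6.** *Let $X\subset\mathbf P^{n+1}_W$ be a smooth hypersurface of degree $d$, with $p>n+1$ and $p\nmid d$. Suppose that $X_{\overline K}$ is of CM-type in degree $n$, or merely that $H$ has a CM-decomposition. Then for every $r\ge0$*
$$\sum_{w=(j_0,\dots,j_r)}\left|\frac{\dim H_w}{d^{\,n+1}}-\mu(w)\right|\ \le\ C\left(\frac{p^r}{d}\right)^{1/(n+1)},$$
*where $\mu$ is given by (1.4) and $C$ depends only on $n$.*

*Proof.* The left hand side is bounded, so we may assume $p^r\le d/C$. We may also replace $H_w$ by $N_w$, since the primitive part has codimension at most $1$.

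For a word $w$ ending in $i$ define $x_w$ by $\dim N_w=x_wB(i)d^{m-1}$. The Hilbert series of $R$ gives $\dim R_{D_i}=d^{m-1}(B(i)+O(1/d))$. This is the case $r=0$. It also shows that the $x_w$, taken over the words of given length and given last letter, have sum $1+O(1/d)$.

Let now $w$ run through the words of length $r+1$, let $i$ denote the last letter of $w$, and put $q:=p^r$. Suppose that $\delta:=pq/d\le1/C$. For $0\le s\le1$ consider the polynomials
$$Q_w(s):=\sum_{j=1}^{m-1}x_{wj}B(j+s)-x_wB(i+s/p).$$
We claim that
$$\sum_w|Q_w(s)|=O(\delta+s^{m-1})\qquad\text{for }s=u\delta\le\tfrac12,\ u\in\mathbf N.\tag{2.7}$$

Let $\mathcal M_w\subseteq\mathcal H$ be spanned by the $h^pz$ with $h\in(T_q)_u$ and $z\in\bigoplus_j\overline H_{wj}$. The map $\Psi$ takes it bijectively to the image in $R$ of $(T_qN_w)_u\subseteq V_i(q)$. On the other hand $\operatorname{gr}\mathcal M_w$ contains, in distinct degrees, the images in $R$ of the spaces $(T_{pq}N_{wj})_u\subseteq V_j(pq)$. Hence
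$$\sum_j\dim(T_{pq}N_{wj})_u\ \le\ \dim(T_qN_w)_u+\dim\big(J\cap(T_{pq}N_{w1})_u\big).$$
By (2.4) the modules $T_{pq}N_{w1}$ are independent. So the last terms, summed over $w$, are at most $\dim J_{D_1+sd}=O((sd)^{m-1})$. Again by (2.4), Lemma 2.5 applies to all the other terms. We conclude that the positive parts of the $Q_w(s)$ have sum $O(\delta+s^{m-1})$. Since $\sum_{j\ge1}B(j+s)=1-s^{m-1}/(m-1)!$, we also have $\sum_wQ_w(s)=O(1/d+s^{m-1})$. This proves (2.7).

Choose a multiple $s_0$ of $\delta$ between $\delta^{1/(m-1)}$ and $2\delta^{1/(m-1)}$. Let $\tilde Q_w$ be $Q_w$ with its term in $s^{m-1}$ removed. The absolute values of the removed coefficients have sum $O(1)$, so (2.7) gives $\sum_w|\tilde Q_w(as_0)|=O(s_0^{m-1})$ for $a=0,\dots,m-2$. By Lagrange interpolation, the absolute values of all the coefficients of all the $\tilde Q_w$ have sum $O(s_0)$.

By (1.3),
$$Q_w(s)\equiv\sum_{j=1}^{m-1}\big(x_{wj}-x_w\Pi(i,j)\big)B(j+s)\pmod{s^{m-1}},$$
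and the $B(j+s)$ with $j\ge1$ are linearly independent modulo $s^{m-1}$. Therefore
$$\sum_{w,j}\big|x_{wj}-x_w\Pi(i,j)\big|=O\big(\delta^{1/(m-1)}\big).$$
Let $E_r$ be the sum to be estimated. As $\sum_j\Pi(i,j)B(j)=B(i)$, we obtain
$$E_{r+1}\le E_r+O\big((p^{r+1}/d)^{1/(n+1)}\big).$$
Summing a geometric series finishes the proof. ∎

**Example.** The Fermat hypersurface is of CM-type for its diagonal automorphisms, and $\sigma$ multiplies their characters by $p$ (cf. [Ek: §4]). Thus $\mu$ is the limit distribution of the Fermat types. If $d=p^f-1$, then $\sigma^f=1$, so only words with $j_0=j_f$ occur. Hence the theorem cannot be extended beyond the range $p^r=o(d)$.

**Remark.** i) The theorem applies to a hypersurface over a number field which is of CM-type over $\overline{\mathbf Q}$, at every place where it has a smooth model and which is unramified over a prime $p>n+1$, $p\nmid d$. There is no restriction on the residue field. We prove nothing at ramified or bad places.

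ii) The closest earlier results that we know of concern curves. Dwork and Ogus ([Dw-Og]) and Oort and Sekiguchi ([O-S]) showed that the canonical lifting of a Jacobian is in general not a Jacobian. This corresponds to types that are constant on the orbits. Ekedahl's bound for the genus of a superspecial curve ([Ek1]) corresponds to alternating types. Conjectures and results of André-Oort type ([Kl], [S-X]) concern the density of CM points in a fixed family, and do not restrict the type of an individual member.

## 3. The reduction modulo $p$.

We need two properties of $\mu$. Put $Y_a:=j_a-m/2$, a variable of mean $0$. When a carry is added to $m-1$ random digits, the digit that is written down is uniformly distributed. Taking expectations gives
$$\mathbf E(Y_a\mid Y_{a+1},\dots,Y_r)=Y_{a+1}/p,\qquad\mathbf E(Y_aY_b)=p^{-|a-b|}\,\mathbf E(Y_0^2).\tag{3.1}$$
Furthermore $\Pi(1,j)=p^{1-m}\binom{p-j+m-1}{m-1}\ge(m-1)^{1-m}$, and by symmetry the same bound holds for $\Pi(m-1,j)$. So for all levels $i$ and $j$,
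$$\Pi(i,j)\le\theta:=1-(m-1)^{1-m}<1.\tag{3.2}$$

**Corollary 3.3.** *Keep the assumptions of (2.6).*

*i) If $\lambda_1,\dots,\lambda_b$ are the slopes of Frobenius on $H$, then*
$$\frac1b\sum_{l=1}^b\Big(\lambda_l-\frac n2\Big)^2\le C\,\frac{\log p}{\log d}.$$

*ii) Every $H_\epsilon$ has dimension at most $Cd^{\,n+1-c/\log p}$. In particular, if $X_{\overline K}$ is of CM-type, its type has at least $c\,d^{\,c/\log p}$ irreducible constituents.*

*iii) If $f\geq1$ and $j(\sigma^f\epsilon)=j(\epsilon)$ for all $\epsilon$, then $d\le Cp^f$.*

*Proof.* For i) and ii) take $r:=\lfloor\log d/(2\log p)\rfloor$, so that the error in (2.6) is $O(d^{-1/(2n+2)})$.

Applied to long words, $(*)$ shows that the slope on the sum of an orbit of $H_\epsilon$'s is the mean of $n+1-j$ over that orbit. This is also the mean of the averages over $r+1$ consecutive steps. By convexity, the left hand side of i) is at most
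$$\mathbf E\Big(\frac{Y_0+\dots+Y_r}{r+1}\Big)^2+O(d^{-1/(2n+2)}).$$
By (3.1) the first term is $O(1/(r+1))$, which gives i).

Each $H_\epsilon$ lies in some $H_w$, and $\mu(w)\le\theta^r$ by (3.2). This gives ii).

For iii) take $r=f$. The words with $j_0\ne j_f$ do not occur, whereas by (3.2) they have measure at least $1-\theta$. Hence $1-\theta\le C(p^f/d)^{1/(n+1)}$. ∎

**Remark.** In iii) one may take for $f$ the residue degree at $p$ of the reflex field of the type. So this prime of the reflex field has norm at least $d/C$, just as for $\mathbf Q(\zeta_d)$. The Fermat hypersurfaces of degree $p^f-1$ show that the bound is sharp up to the constant. For a plane curve whose Jacobian has complex multiplication, ii) says that each simple factor of the Jacobian has multiplicity $O(d^{\,2-c/\log p})$.

The resemblance to the Fermat hypersurface extends to the equation. We call a quantity *bounded* if it is bounded in terms of $n$ and $p$.

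**Theorem 3.4.** *Keep the assumptions of (2.6). There are forms $h\ne0$ and $g_1,\dots,g_{n+2}$ of bounded degree, and forms $c_1,\dots,c_{n+2}$, such that in $S$*
$$h^pF=c_1^pg_1+\dots+c_{n+2}^pg_{n+2}.$$

*Proof.* We may assume that $d$ is large compared with $p$. By Bertini's theorem we may choose coordinates such that the section $x_m=0$ of $X_k$ is smooth. Then $F,F_1,\dots,F_{m-1}$ is a regular sequence, and we let $J'$ be the ideal it generates.

By (2.4) and the proof of (2.5), $\pi_{(1,1)}$ extends to an idempotent $\pi$ of the free $T_p$-module $V_1(p)$. By $(\dagger)$ and (2.6), its rank $\beta$ tends to $p^{m-1}\Pi(1,1)$ as $d\to\infty$. Both numbers are integers, so
$$\beta=\binom{p+m-2}{m-1}.$$
This is the number of monomials of degree $\le p-1$ in $\partial_1,\dots,\partial_{m-1}$.

For $A\in S_{D_1}$ the component of level $1$ of $\Psi(A)$ is $-\kappa(AF^{p-1})$, and it vanishes when $\pi A=0$. Since $S$ is a domain, the map $A\mapsto\kappa(AF^{p-1})$ then kills all of $\ker\pi$. In a homogeneous basis of the image of $\pi$, the coordinates of $\pi A$ have the form $\kappa(Av_l)^p$ with $\deg v_l\le m(p-1)$. It follows that
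$$F^{p-1}=\sum_{l=1}^\beta u_l^p\,v_l$$
for suitable forms $u_l$. By Cramer's rule, any $\beta+1$ derivatives of $F^{p-1}$ satisfy a non-trivial homogeneous linear relation with coefficients of bounded degree. So for distinct $a,b\le m-1$ there is such a relation
$$\Delta\,\partial_a^{p-1}\partial_b(F^{p-1})=\sum_{|\gamma|\le p-1}A_\gamma\,\partial^\gamma(F^{p-1}),\qquad\gamma\in\mathbf N^{m-1}.$$

Modulo $F^{p-|\gamma|}$, the derivative $\partial^\gamma(F^{p-1})$ is a non-zero constant times $F^{p-1-|\gamma|}\prod_l F_l^{\gamma_l}$. Suppose $\Delta=0$, and let $t$ be the largest $|\gamma|$ with $A_\gamma\neq0$. Dividing by $F^{p-1-t}$ and reducing modulo $F$, we get a homogeneous relation of degree $t$ between the members of the regular sequence $F_1,\dots,F_{m-1}$ of $S/(F)$. Its coefficients must lie in $J'$, which their degree excludes. Hence $\Delta\ne0$.

By the chain rule,
$$\partial_a^{p-1}\partial_b(F^{p-1})\equiv F_{ab}F_a^{p-2}-F_{aa}F_a^{p-3}F_b\pmod F,$$
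where $F_{ab}:=\partial_a\partial_bF$. The right hand side of our relation lies in $(F)+(F_1,\dots,F_{m-1})^{p-1}$. Using once more that the sequence is regular, we find that $\Delta F_{ab}$ and $\Delta F_{aa}$ lie in $J'$.

Let $\Delta'$ be the product of $x_m$ and all the forms $\Delta$ so obtained. Taking Euler's relation into account, all the derivations $\Delta'\partial_a$, $1\le a\le m$, preserve $J'$. Hence every derivative of $F$ of order $t$ is taken into $J'$ by $\Delta'^{\,t}$.

Write $F=\sum_\alpha x^\alpha c_\alpha^p$ with $\alpha\in[0,p-1]^m$. Each $c_\alpha^p$ is a combination of derivatives of $F$ of order $\le m(p-1)$. So $\Delta'^{\,m(p-1)}c_\alpha^p$ is a combination of the $m$ generators of $J'$, with coefficients of bounded degree. Any $m+1$ of the $c_\alpha^p$ therefore satisfy a non-trivial linear relation with coefficients of bounded degree. Multiplying by a suitable monomial and applying $\kappa$, we get such a relation between the $c_\alpha$ themselves.

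Eliminating the $c_\alpha$ one at a time, we find a form $h\neq0$ of bounded degree and $m$ of them, $c_1,\dots,c_m$, such that $hc_\alpha=\sum_ah_{\alpha a}c_a$ for all $\alpha$, with the $h_{\alpha a}$ of bounded degree. We put $g_a:=\sum_\alpha x^\alpha h_{\alpha a}^p$. ∎

**Remark.** A sum of $n+2$ monomials, that is, the equation of a Delsarte hypersurface, has the shape given by (3.4). Is every hypersurface as in (2.6) a Delsarte hypersurface once $d$ is large compared with $p$? Our arguments do not prove this.

## 4. Applications to the Néron-Severi group.

Let $n=2$ and suppose that the Néron-Severi group $NS$ of $X_k$ has rank $b_2$. Its discriminant is then $\pm p^{2\sigma_0}$, where $\sigma_0$ is the colength of $NS\otimes W$ in $L:=H^2_{cris}(X_k/W)$. In [Ek: §4] the number $\sigma_0$ is computed from the type. It is noted there that $\sigma_0\ge p_g$, with equality for the Fermat surfaces of degree dividing $p+1$ but not for all Fermat surfaces. Here $p_g\sim d^3/6$. For fixed $p$ and growing $d$, every surface of CM-type is far from equality.

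**Proposition 4.1.** *Let $X$ be a surface as in (2.6), of degree $d\ge C$, and suppose that $NS$ has rank $b_2$. Then*
$$\sigma_0\ \ge\ c\,d^3\Big(\frac{\log d}{\log p}\Big)^{1/2}.$$
*In particular $\sigma_0/p_g\to\infty$ when $d\to\infty$ with $p$ fixed.*

*Proof.* The lattice $L$ is strongly divisible (cf. [F-M]). By the proof of (2.3) it is the direct sum of the $L'_w:=L\cap\varphi^{-r}H_w$. Put $\Sigma(w):=Y_0+\dots+Y_r$. Formula $(*)$ holds for $L$ as well, and shows that $(\varphi/p)^{r+1}$ maps $L'_w$ onto $p^{-\Sigma(w)}(L\cap\varphi H_w)$. As $NS\otimes W$ is stable under $\varphi/p$, it is contained in $\bigoplus_w p^{\max(\Sigma(w),0)}L'_w$.

Take $r:=\lfloor\log d/(2\log p)\rfloor$. Since $\mathbf E\Sigma=0$, Theorem 2.6 gives
$$\sigma_0\ \ge\ \sum_w\max(\Sigma(w),0)\dim H_w\ \ge\ d^3\Big(\tfrac12\,\mathbf E|\Sigma|-C(r+1)d^{-1/6}\Big).$$
We have $\mathbf E(Y_0^2)=1/3$, so (3.1) gives $\mathbf E\Sigma^2\ge(r+1)/3$. Also by (3.1), the $Y_a-Y_{a+1}/p$ are uniformly bounded martingale differences, and their sum is $(1-1/p)\Sigma+O(1)$. Azuma's inequality then gives $\mathbf E\Sigma^4=O((r+1)^2)$. By Hölder's inequality $\mathbf E|\Sigma|\ge c\sqrt{r+1}$. As $r\le\log d$, the error term is negligible for $d\ge C$. ∎
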